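\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\bm}{\mathbf m}
\newcommand{\bs}{\mathbf s}
\newcommand{\bc}{\mathbf c}
\newcommand{\Op}{\mathrm{Op}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}

\title[Exponential accuracy for a semiclassical random walk]{Exponentially accurate spectral asymptotics for a semiclassical random walk with degenerate critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues close to $1$ of the semiclassical ball walk and, more generally, the small eigenvalues of factorized pseudo-differential operators. For Morse potentials, Normand described them up to a relative error $O(h^\infty)$. We show that each of them has a complete expansion whose truncation leaves a relative error $O(\e^{-c/h})$ when the data are analytic. For Gevrey data we find the Gevrey order of the expansion. The critical points may be degenerate to any finite order, and the saddles may have any number of valleys, provided that the leading homogeneous part of the potential has an isolated critical point. A quartic polynomial shows that the result fails without this condition.
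\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $W:\R^d\to\R$ be a smooth confining potential, $h>0$ a small parameter, and $\mu_h$ the probability measure proportional to $\e^{-W/h}\D x$. A particle located at $x$ jumps to a point drawn from $\mu_h$ conditioned on the ball $B(x,h)$. The transition operator of this walk,
$$\mathbf T_hf(x)=\mu_h(B(x,h))^{-1}\int_{B(x,h)}f\,\D\mu_h,$$
is a self-adjoint contraction on $L^2$ of the measure $\mu_h(B(x,h))\D\mu_h(x)$. Write $\mathbb E_z$ for the mean over $z$ in the unit ball. Then $\mathrm{Id}-\mathbf T_h$ is unitarily equivalent to the operator on $L^2(\R^d)$
\begin{equation}\label{walk}
P_h=\mathrm{Id}-a^h\,\mathbb G\,a^h,\qquad \mathbb Gf(x)=\mathbb E_zf(x+hz),\qquad (a^h)^{-2}=\e^{W/h}\,\mathbb G\,\e^{-W/h}.
\end{equation}
It has one exponentially small eigenvalue for each local minimum of $W$. These eigenvalues give the time scales on which the walk reaches equilibrium.

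Bony, H\'erau and Michel \cite{BHM} computed them with a relative error $O(h)$ for generic Morse potentials. Normand \cite{No} removed the genericity condition and reached $O(h^\infty)$ for a class of factorized operators. His proof combines the analysis of general Morse functions by Michel \cite{Mi} with the gaussian quasimodes of \cite{LM,BLM}. For the Witten Laplacian, the leading term and the complete expansion go back to \cite{BGK} and \cite{HKN}.

These results leave two questions open. The first is how accurate the expansions really are. At the bottom of an analytic well, WKB series can be summed up to an exponentially small error \cite{HS,Dp}. For the Eyring--Kramers prefactor we know of no such result in several dimensions, even for the Witten Laplacian. The second question concerns degenerate critical points, which have been studied for diffusions. The exponential rate is known in great generality \cite{LNV}, and Morse--Bott potentials are treated in \cite{ABM}. Leading terms are obtained in \cite{BG,AJV,De} for degenerate saddles with two valleys, and in \cite{WZ} for singular wells.

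We address both questions with one construction. Near a saddle point, the gaussian ansatz is replaced by a perturbation series for a globally elliptic operator with polynomial coefficients. No eikonal equation has to be solved, and the growth of the terms can be controlled sharply.

\subsection{Setting}

We say that a critical point $\bc$ of $W$ is \emph{ordinary}, of order $p=p_\bc\geq2$, if
$$W(\bc+x)=W(\bc)+W_\bc(x)+O(|x|^{p+1}),$$
where $W_\bc$ is a homogeneous polynomial of degree $p$ with $\nabla W_\bc\neq0$ on $\R^d\setminus\{0\}$. We call it a \emph{saddle point} if $\{W_\bc<0\}$ has at least two connected components. The non degenerate critical points are the ordinary points of order $2$. The monkey saddle $\mathrm{Re}\,(x_1+ix_2)^3$ is ordinary, and so is every critical point of a non constant analytic function of one variable.

We denote by $\mathcal U^{(0)}$ the set of local minima and by $\mathcal V$ the set of saddle points. We also fix a regularity index $s\in[1,\infty]$. The value $s=1$ is the analytic case and $s=\infty$ is the smooth case.

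\begin{hypo}\label{HW}
The potential $W$ is smooth, tends to $+\infty$ at infinity, and satisfies $|\nabla W|\leq C\langle x\rangle^\eta$ for some $\eta\in\mathbb N$. It has finitely many critical points, all ordinary, and $n_0=\#\,\mathcal U^{(0)}\geq2$. If $s<\infty$, then $|\partial^\alpha W|\leq C^{1+|\alpha|}\alpha!^s$ in a neighborhood of $\mathcal U^{(0)}\cup\mathcal V$.
\end{hypo}

Let $S^0(1)$ be the space of scalar or matrix symbols on $\R^{2d}$ which are bounded with all their derivatives, uniformly in $h$. Let $\Op_h$ be the Weyl quantization \cite{Zw}, and put $d_W=h\nabla+\nabla W$.

\begin{defi}\label{class}
A symbol $q^h$ is \emph{of class $s$} if $q^h\sim\sum h^nq_n$ in $S^0(1)$ and if, when $s<\infty$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\partial_x^\alpha\partial_\xi^\beta q^h|\leq C_\alpha^{1+|\beta|}\beta!^s$ on $\R^{2d}$;
\item for $x$ near $\mathcal U^{(0)}\cup\mathcal V$, $\xi\in\R^d$ and all $N\geq0$, $\gamma\in\mathbb N^{2d}$,
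$$\Big|\partial_{x,\xi}^\gamma\Big(q^h-\sum_{n<N}h^nq_n\Big)\Big|\leq C^{1+|\gamma|+N}\gamma!^s\,N!^{2s-1}h^N.$$
\end{enumerate}
\end{defi}

\begin{hypo}\label{HP}
The operator $P_h$ is self-adjoint and non negative on $L^2(\R^d)$, with min-max values $\lambda_1\leq\lambda_2\leq\cdots$. There are a Hermitian $d\times d$ symbol $q^h$ and a function $0<a^h(x)\leq C$, with $q^h$ and $(a^h)^{-2}$ of class $s$, such that the following holds with $Q=\Op_h(q^h)$.
\begin{enumerate}[label=\alph*)]
\item We have $P_h=a^h\,d_W^*\,Q\,d_W\,a^h$ on $\mathcal C_c^\infty(\mathcal O)$, where $\mathcal O$ is a bounded open set containing $\{W\leq\sigma\}$ for the largest critical value $\sigma$.
\item The matrix $q_0(\bs,0)$ is positive definite for all $\bs\in\mathcal V$.
\item There is $K>0$ such that $\lambda_{n_0+1}\geq h^K$ for small $h$.
\end{enumerate}
\end{hypo}

The assumptions of \cite{No} imply Hypotheses \ref{HW} and \ref{HP} with $s=\infty$ and all orders equal to $2$. For the random walk, Hypothesis \ref{HP} only requires a condition at infinity, which allows superlinear growth.

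\begin{prop}\label{Pwalk}
Assume Hypothesis \ref{HW} and
\begin{equation}\label{infty}
\liminf_{|x|\to\infty}|\nabla W(x)|>0,\qquad|\mathrm{Hess}\,W|\leq C(1+|\nabla W|).
\end{equation}
Then the operator \eqref{walk} satisfies Hypothesis \ref{HP}, with $q_0(\bs,0)=(2d+4)^{-1}\mathrm{Id}$ and $\lambda_1=0$. The Witten Laplacian $d_W^*d_W$ also satisfies Hypothesis \ref{HP}.
\end{prop}

\begin{defi}
For $m\in\mathbb N^*$ and $\varkappa\in[1,\infty]$, we write $b\in\mathcal G^\varkappa_m$ if there are $h_0>0$ and numbers $b_n$ such that
$$\Big|b(h)-\sum_{n<N}b_nh^{n/m}\Big|\leq C_Nh^{N/m}\qquad\text{for all }N\geq0,\ 0<h\leq h_0,$$
with $C_N=C^{N+1}N!^{\varkappa/m}$ if $\varkappa<\infty$.
\end{defi}

Let $\bar p$ be the largest of the orders of the points of $\mathcal U^{(0)}\cup\mathcal V$, let $m$ be twice their least common multiple, and set
$$\varkappa=1+\bar p\,(s-1).$$
Here is a short form of our main result. Theorem \ref{Tprecise} also gives the finite matrix from which the coefficients are computed.

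\begin{thm}\label{Tmain}
Assume Hypotheses \ref{HW} and \ref{HP}. Then $\lambda_1=O(\e^{-c/h}\lambda_2)$ and, up to their order, the eigenvalues $\lambda_2,\dots,\lambda_{n_0}$ are
$$h^{\gamma_j}\,\e^{-2S_j/h}\,b_j(h),\qquad 2\leq j\leq n_0.$$
Here the $S_j>0$ are the barrier heights \eqref{Sj}, $\gamma_j\in\frac1m\mathbb Z$, $b_j\in\mathcal G_m^\varkappa$ and $b_{j,0}>0$. In particular, if $s<\infty$ and $c_0>0$ is small, then
$$b_j(h)=\sum_{n<c_0h^{-1/\varkappa}}b_{j,n}h^{n/m}+O\big(\exp(-ch^{-1/\varkappa})\big),$$
and the remainder is $O(\e^{-c/h})$ in the analytic case. If $\bar p=2$, then $\gamma_j=1$ and one can take $m=1$.
\end{thm}

This improves \cite[Theorem 8.4]{No} in three respects. The remainder $O(h^\infty)$ becomes exponentially small for analytic data. The Morse assumption is relaxed. Finally, $q^h$ need not be even in $\xi$ or scalar at the saddle points, and for $s=\infty$ it need not be analytic in $\xi$.

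One would like to have convergent series, or at least the case $s=1$ of Theorem \ref{Tmain} for all analytic potentials. Both statements are false.

\begin{thm}\label{Topt}
Let $P_h$ be the random walk operator \eqref{walk}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $s<\infty$. Suppose that $W$ satisfies Hypothesis \ref{HW} and \eqref{infty}, and has exactly two minima, with $W(\bm_1)<W(\bm_2)$ and $p_{\bm_2}=\bar p$. There is $Y\in\mathcal C_c^\infty(\R^d)$ such that $W+tY$ has the same properties for small $|t|$ and, for almost all such $t$,
$$\limsup_{n\to\infty}\big(|b_{2,n}|/n!^{\varkappa/m}\big)^{1/n}>0.$$
\item There is a confining polynomial of degree $4$ on $\R^2$, satisfying \eqref{infty}, with two non degenerate minima and one other critical point, such that
$$\lambda_2\sim h^{3/4}\e^{-2S_2/h}\sum_{n\geq0}b_nh^{n/4}\qquad\text{and}\qquad\limsup_{n\to\infty}\big(|b_n|/n!^{3/4}\big)^{1/n}>0.$$
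\end{enumerate}
\end{thm}

By (i), the exponent $\varkappa$ cannot be lowered for any $s$ and any even $\bar p$. In particular $2s-1$ is the optimal exponent for Morse potentials. In (ii) the prefactor belongs to no $\mathcal G_4^{\varkappa'}$ with $\varkappa'<3$, so the assumption that the saddle points are ordinary cannot be dropped. We do not determine the best constant $c$, and we do not describe general non ordinary critical points.

Several tools are borrowed. The labeling of the minima is a variant of that of \cite{HKN,HHS}, and the final linear algebra is a version of the graded matrices of \cite{Mi,BLM}. Rescaled perturbation series are classical at the wells of Schr\"odinger operators \cite{Si,MR}. Our commutator estimates follow Nelson's method for analytic vectors \cite{Ne}; see also \cite{CGR}. Theorem \ref{Topt} uses polynomial dependence on parameters, an idea of Ilyashenko and P\'erez-Marco \cite{PM} from the theory of normal forms.

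\section{Valleys and labeling of the minima}\label{Slabel}

Fix $\sigma_1$ larger than all critical values, with $\{W\leq\sigma_1\}\subset\mathcal O$. For a critical point $\bc$ and a small $r>0$, put
$$B_\bc=\{|x-\bc|\leq r\},\qquad\mathcal A_\bc=\{r/2\leq|x-\bc|\leq r\}.$$
We take $r$ so small that these balls are disjoint and that, on $B_\bc$, $|W-W(\bc)|$ is less than all the gaps between $\sigma_1$ and the distinct critical values. The components of $B_\bc\cap\{W<W(\bc)\}$ are called the \emph{valleys} of $\bc$.

\begin{lem}\label{Lvalley}
Let $\bc=0$ be an ordinary critical point. If $\delta>0$ is small, each of the components $\Gamma_1,\dots,\Gamma_k$ of the cone $\{W_\bc(x)<2\delta|x|^p\}$ contains exactly one component of $\{W_\bc<0\}$. For small $r$, the valleys are the sets $V_i=\Gamma_i\cap B_\bc\cap\{W<W(\bc)\}$. If $k=0$, then $W_\bc>0$ outside $0$ and $\bc$ is a strict local minimum. Otherwise each $\overline{V_i}$ contains $\bc$, and $\bigcup\overline{V_i}=B_\bc\cap\{W\leq W(\bc)\}$.
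\end{lem}

\begin{proof}
The case $d=1$ is clear. Let $w$ be the restriction of $W_\bc$ to the unit sphere. By Euler's identity, $0$ is a regular value of $w$. Choose $\delta$ such that $[-3\delta,3\delta]$ contains no critical value of $w$. The flow of $-\nabla w$ identifies the components of $\{w<2\delta\}$, $\{w<0\}$ and $\{w\leq-\delta\}$.

As $\rho\to0$, the function $\rho^{-p}(W(\rho\,\cdot)-W(0))$ tends to $w$ in $\mathcal C^1$. For $\rho\leq r$ it is therefore positive on $\{w\geq\delta\}$, negative on $\{w\leq-\delta\}$, and strictly decreasing along the flow in between. Hence the flow joins each point $x\neq0$ of $B_\bc\cap\{W\leq W(0)\}$, through $\{W<W(0)\}$, to the truncated cone over one component of $\{w\leq-\delta\}$. This cone is connected, and the lemma follows.
\end{proof}

Near a regular point of level $\sigma$, the set $\{W<\sigma\}$ is connected. Lemma \ref{Lvalley} and the gradient flow of $W$ thus give the following two facts.
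\begin{enumerate}[label=(T\arabic*)]
\item The set $\{W\leq\sigma\}$ consists of the closures of the finitely many components of $\{W<\sigma\}$ and of the minima of level $\sigma$, which are isolated in it. Two of these closures can only meet at a saddle point of level $\sigma$ having a valley in each of the two components.
\item If there is no critical value in $]\sigma',\sigma[$, where $\sigma\leq+\infty$, then each component of $\{W<\sigma\}$ contains exactly one component of $\{W\leq\sigma'\}$.
\end{enumerate}

Label the minima so that $W(\bm_1)\leq\dots\leq W(\bm_{n_0})$. For $j\geq2$, let $\sigma_j$ be the smallest $\sigma$ such that $\bm_j$ is connected in $\{W\leq\sigma\}$ to some $\bm_i$ with $i<j$. For $j\geq1$, let $\Omega_j$ be the component of $\{W<\sigma_j\}$ containing $\bm_j$, and set
\begin{equation}\label{Sj}
S_j=\sigma_j-W(\bm_j).
\end{equation}
Then $\min_{\Omega_j}W=W(\bm_j)$, $\Omega_1=\{W<\sigma_1\}$, and $0<S_j<S_1$ for $j\geq2$.

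For each valley $V$ of a saddle point $\bs$, choose a minimum $\bm(V)$ in the component of $\{W<W(\bs)\}$ containing $V$. Given $\theta:\mathcal U^{(0)}\to\C$, let $\theta^\bs$ be the vector $(\theta(\bm(V)))_V$, indexed by the valleys of $\bs$, and let $\mathrm{osc}\,\theta^\bs$ be the diameter of the set of its entries. Let $e_j$ be the indicator function of $\Omega_j\cap\mathcal U^{(0)}$.

\begin{lem}\label{Lbasis}
The vector $e_j^\bs$ is constant if $W(\bs)<\sigma_j$. The $e_j$ form a basis, and the coordinates of $\theta=\sum t_je_j$ satisfy
$$|t_j|\leq C\sum_{i\leq j}|\theta(\bm_i)|\quad(j\geq1),\qquad|t_j|\leq C\sum_{W(\bs)\leq\sigma_j}\mathrm{osc}\,\theta^\bs\quad(j\geq2).$$
\end{lem}

\begin{proof}
All the $\bm(V)$ are connected to $\bs$ in $\{W\leq W(\bs)\}$, which gives the first claim. We have $e_j(\bm_j)=1$ and $e_j(\bm_i)=0$ for $i<j$, which gives the basis property and the first inequality.

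For $\sigma<\sigma_1$, let $\mathcal F_\sigma$ be the space of $\theta$ taking equal values at any two minima connected in $\{W\leq\sigma\}$. It contains the $e_i$ with $\sigma_i>\sigma$. These are as many as its dimension, since $\sigma_i>\sigma$ means that $\bm_i$ is connected to no earlier minimum. Hence $t_j=0$ on $\mathcal F_{\sigma_j}$. By (T1), (T2) and induction on the critical values, $\theta\in\mathcal F_\sigma$ as soon as $\theta^\bs$ is constant for all $\bs$ with $W(\bs)\leq\sigma$. The second inequality follows because the dimension is finite.
\end{proof}

\section{Gevrey expansions}

We call a quantity \emph{negligible} if it is $O(\exp(-ch^{-1/\varkappa}))$ for some $c>0$ when $\varkappa<\infty$, and if it is $O(h^\infty)$ when $\varkappa=\infty$. We abbreviate $\mathcal G=\mathcal G_m^\varkappa$.

\begin{lem}\label{LG}
\begin{enumerate}[label=\alph*)]
\item The negligible functions are the elements of $\mathcal G$ with zero coefficients. If $\varkappa<\infty$, $|b_n|\leq C^{n+1}n!^{\varkappa/m}$ and $N(h)=\lfloor c_0h^{-1/\varkappa}\rfloor$ with $c_0$ small enough, then $\sum_{n<N(h)}b_nh^{n/m}$ belongs to $\mathcal G$ and has coefficients $b_n$.
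\item If $b^1,\dots,b^k\in\mathcal G$ and $F$ is holomorphic near $(b^1_0,\dots,b_0^k)$, then $F(b^1,\dots,b^k)\in\mathcal G$. If $b\in\mathcal G$ and $b_0=0$, then $h^{-1/m}b\in\mathcal G$.
\item The ordered eigenvalues of a Hermitian matrix with entries in $\mathcal G$ belong to $\mathcal G$.
\end{enumerate}
\end{lem}

\begin{proof}
For a) and b) only the case $\varkappa<\infty$ needs a proof. The majorants $C^{n+1}n!^{\varkappa/m}h^{n/m}$ decrease geometrically for $n\leq N(h)$. So the one of index $N(h)$ is negligible, and the truncated sum satisfies the remainder estimate for $N\leq N(h)$. For $N>N(h)$ we have $N^\varkappa h\geq c_0^\varkappa$, and the estimate follows by bounding each term. The inequality $\e^{-x}\leq N!\,x^{-N}$ shows that negligible functions belong to $\mathcal G$. This proves a).

For b), regard the partial sums of order $N$ of the $b^i$ as polynomials in $z=h^{1/m}$. They stay close to $b_0^i$ on the complex disc $|z|\leq cN^{-\varkappa/m}$, so their composition with $F$ is bounded there, uniformly in $N$. Its first $N$ Taylor coefficients are those of the formal composition. Cauchy's inequalities give the bounds on the coefficients, and the remainder estimate on half of the disc. For larger $z$ we again bound each term. The second claim is immediate.

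For c) we use Rellich's induction on the size of the matrix $H$. We may assume that its trace vanishes. If all its coefficients vanish, its eigenvalues are negligible. Otherwise we divide by a power of $h^{1/m}$ so that the leading coefficient $H_0$ is not zero. Then $H_0$ has at least two distinct eigenvalues. Riesz projectors and the Gram--Schmidt procedure split every Hermitian matrix near $H_0$ into smaller Hermitian blocks which depend real-analytically on it. By b) the blocks of $H$ have entries in $\mathcal G$, and the induction applies. Finally, two real elements of $\mathcal G$ are either ordered for small $h$ or differ by a negligible function, so the eigenvalues can be reordered.
\end{proof}

\section{Formal quasimodes}\label{Sformal}

In this section and the next we fix a saddle point $\bs$ of order $p$, and assume $\bs=0$ and $W(0)=0$. We write the estimates for $s<\infty$. For $s=\infty$ the same constructions are used, and the estimates are read with constants depending arbitrarily on the indices $j,k,n,N$; each of them then involves only finitely many derivatives of the data.

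Put
$$\ep=h^{1/p},\qquad x=\ep y,\qquad\tau=s-1+\frac1p,\qquad A=q_0(0,0).$$
We have $W^\ep(y):=W(\ep y)/h\sim\sum_j\ep^jW_j(y)$, where $W_j$ is homogeneous of degree $p+j$ and $W_0=W_\bs$. In the variable $y$,
$$d_W=\ep^{p-1}D^\ep,\qquad D^\ep=\nabla+\nabla W^\ep,\qquad Q=\Op_1\big(q^h(\ep y,\ep^{p-1}\xi)\big).$$
Taylor expansion in $\ep$ turns $D^\ep$ and $Q$ into formal series $\mathsf D=\sum\ep^jD_j$ and $\mathsf Q=\sum\ep^jQ_j$ of differential operators with polynomial coefficients. We set $\mathsf L=\mathsf D^*\mathsf Q\mathsf D=\sum\ep^jL_j$, so that $L_0=D_0^*AD_0$.

\subsection{The model operator}

A \emph{word} is a product, possibly empty, of letters $y_i$ and $\partial_i$. We give $y_i$ degree $1$ and $\partial_i$ degree $p-1$. Exchanging two adjacent letters changes a word by zero or by a word, up to sign, whose degree is lower by $p$. For $v$ in the Schwartz space $\mathcal S$, put
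$$\rho_k(v)=\max\{\|Xv\|_{L^2}\,;\ X\text{ a word of degree}\leq k\},\qquad\ell=2p-2.$$

\begin{lem}\label{Lell}
The operator $L_0$ is a bijection of $\mathcal S$, and there is $C_0\geq1$ such that
\begin{equation}\label{ell}
\rho_{k+\ell}(v)\leq C_0\,\rho_k(L_0v)+C_0\,k\,\rho_{k+\ell-p}(v)\qquad\text{for all }k\geq0.
\end{equation}
\end{lem}

\begin{proof}
We use the following standard facts on globally elliptic operators \cite{BBR,CGR}. Let $L$ be a combination of words of degree at most $\ell$ whose symbol of degree $\ell$ vanishes only at the origin of $\R^{2d}$. Then $L$ is Fredholm from $\{v\,;\,\rho_\ell(v)<\infty\}$ to $L^2$, and a tempered distribution $v$ with $Lv\in\mathcal S$ belongs to $\mathcal S$.

The symbol of degree $\ell$ of $L_0$ is at least $c(|\xi|^2+|\nabla W_0(y)|^2)$, so these facts apply. An element of the kernel satisfies $D_0v=0$ and is thus a multiple of $\e^{-W_0}$, which is not in $L^2$. Since $L_0$ is symmetric, its cokernel is trivial too. This gives bijectivity and the case $k=0$.

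Let $X$ be a word of degree $n$ with $\ell<n\leq k+\ell$. It contains two derivatives, or one derivative and $p-1$ letters $y_i$, or $\ell$ letters $y_i$. Moving these letters to the left, we write $X$ as $X'X''$, with $\deg X'=\ell$ and $\deg X''\leq k$, plus at most $\ell(k+\ell)$ signed words of degree $n-p$. By the case $k=0$,
$$\|X'X''v\|\leq C\|X''L_0v\|+C\|[L_0,X'']v\|.$$
The commutator is a combination, with bounded coefficients, of $O(k)$ words of degree at most $k+\ell-p$. This proves \eqref{ell}.
\end{proof}

\subsection{Solving in formal series}

A formal series $w=\sum\ep^nw_n$ of Schwartz functions is \emph{admissible} if
$$\rho_k(w_n)\leq C^{1+n+k}\,n!^{\tau}\,k!^{1/p}\qquad\text{for all }n,k.$$
A formal operator $\mathsf T=\sum\ep^jT_j$ has \emph{order} $l$ if $T_j=\sum_{i=0}^jT_{j,i}$, where $T_{j,i}$ is a combination of words of degree at most $l+i$ whose constant matrix coefficients have total norm at most $C^{j+1}j^{\tau j-i/p}$. Orders add under composition.

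The coefficients of $W_j$ are bounded by $C^{j+1}j!^{s-1}$, so $\mathsf D$ and $\mathsf D^*$ have order $p-1$. The operator $\mathsf Q$ has order $0$. Indeed, the Weyl quantization of a monomial is, up to a unimodular factor, an average of words of its degree. A monomial of degree $i$ coming from $q_n$ contributes to $Q_j$ with $j=i+pn$, and its coefficient is at most $C^{j+1}j^{(s-1)i+(2s-1)n}$. It remains to note that $2s-1\leq p\tau$. Consequently $\mathsf L$ has order $\ell$.

Since $(k+l+i)!\leq C^{1+j+k}k!\,j^i$ for $i\leq j$, an operator of finite order and an admissible series satisfy
\begin{equation}\label{Tw}
\rho_k(T_jw_n)\leq C^{1+j+n+k}(j+n)!^\tau k!^{1/p}.
\end{equation}
In particular $\mathsf Tw$ is admissible.

\begin{prop}\label{Psolve}
If $f$ is admissible, so is the unique formal solution of $\mathsf Lv=f$ with coefficients in $\mathcal S$.
\end{prop}

\begin{proof}
Fix $N\geq1$, put $\Lambda=2pC_0N^{1/p}$, and for $k\leq N$ define
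$$\|w\|_k=\max_{j\leq k}\Lambda^{-j}\rho_j(w),\qquad\|w\|_k'=\max_{j\leq k}\Lambda^{-j}\rho_{j+\ell}(w).$$
For $1\leq j\leq k$ we have
$$C_0j\Lambda^{-j}\rho_{j+\ell-p}(w)\leq C_0j\Lambda^{-\min(j,p)}\|w\|'_k\leq\tfrac12\|w\|_k'.$$
Hence \eqref{ell} gives $\|w\|_k'\leq2C_0\|L_0w\|_k$. A word $X$ of degree at most $\ell+i$ satisfies $\|Xw\|_k\leq\Lambda^i\|w\|'_{k+i}$. Therefore $\|L_jw\|_k\leq(CN^\tau)^j\|w\|'_{k+j}$ for $j\geq1$ and $k+j\leq N$.

Now $L_0v_n=f_n-\sum_{j=1}^nL_jv_{n-j}$. So the numbers $z_n=N^{-\tau n}\|v_n\|'_{N-n}$, for $n\leq N$, satisfy
$$z_n\leq C^N+\sum_{j=1}^nC^jz_{n-j},$$
with $C$ independent of $N$. It follows that $z_n\leq C_1^N$. Taking $N=n+k$, we get $\rho_k(v_n)\leq C_1^NN^{\tau n}\Lambda^k$. This is the required bound, because $N^n\leq\e^Nn!$ and $N^k\leq\e^Nk!$.
\end{proof}

\subsection{Choice of the leading profile}

Let $\theta=(\theta_i)$ be a vector indexed by the valleys. Let $\widetilde U$ equal $\theta_i$ on the cone $\Gamma_i$ and equal the mean of the $\theta_i$ elsewhere. We regularize it by an entire kernel.

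By \cite[Chapter IV]{GS}, there is a non zero entire function $f$ on $\C$ with $|f(z)|\leq C\exp(-c|\mathrm{Re}\,z|^p+C|\mathrm{Im}\,z|^p)$; for even $p$ one can take $\e^{-z^p}$. Multiplying it by its reflections, we may assume that $f$ is even and non negative on $\R$. Let $\phi(y)=c_R\prod_if(Ry_i)$ have integral $1$, and put $U=\phi*\widetilde U$. For a large fixed $R$ and all $y',y''\in\R^d$,
\begin{equation}\label{U}
\e^{-W_0(y')}\,\big|\partial^\beta\big(U-\widetilde U(y')\big)(y'+iy'')\big|\leq C_\beta\,\e^{-\delta|y'|^p+C|y''|^p}.
\end{equation}
This is clear if $W_0(y')\geq\delta|y'|^p$. Otherwise $\widetilde U$ is constant on $B(y',c|y'|)$, and the decay of $\phi$ provides a factor $\e^{-cR^p|y'|^p}$.

Put $g=\e^{-W_0}\nabla U$, and let $G=\sum\ep^nG_n$ be the Taylor series of $\e^{W_0-W^\ep}g$.

\begin{lem}\label{Lg}
The series $G$ is admissible.
\end{lem}

\begin{proof}
By \eqref{U}, $|g(y'+iy'')|\leq C\e^{-\delta|y'|^p/2+C|y''|^p}$. Cauchy's inequalities on polydiscs of radius $k^{1/p}$ give $\|y^\alpha\partial^\beta g\|\leq C^kk^{n/p}$ when $y^\alpha\partial^\beta$ has degree $n\leq k$. By the Leibniz rule, a word of degree $n\leq k$ is a sum of such monomials, of which at most $2^kk^j$ have degree $n-pj$. Hence $\rho_k(g)\leq C^{k+1}k!^{1/p}$. For $n\geq1$,
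$$G_n=\sum_{i=1}^n\frac{(-1)^i}{i!}\sum_{\substack{j_1+\dots+j_i=n\\ j_1,\dots,j_i\geq1}}W_{j_1}\cdots W_{j_i}\,g,$$
and so
$$\rho_k(G_n)\leq C^{1+n+k}n!^{s-1}\sum_{i\leq n}\frac{(k+n+pi)!^{1/p}}{i!}\leq C_1^{1+n+k}n!^\tau k!^{1/p}.\qedhere$$
\end{proof}

We can now define admissible series $v$ and $\omega$, linear in $\theta$, by
\begin{equation}\label{omega}
v=-\mathsf L^{-1}\mathsf D^*\mathsf QG,\qquad\omega=G+\mathsf Dv,\qquad\text{so that}\quad\mathsf D^*\mathsf Q\omega=0.
\end{equation}
Both vanish when $\theta$ is constant. We write $\langle\mathsf Q\omega,\omega\rangle=\sum\ep^n\mathcal C_{\bs,n}[\theta]$. The $\mathcal C_{\bs,n}$ are Hermitian forms of norm at most $C^{n+1}n!^\tau$.

\begin{lem}\label{LC0}
We have
\begin{equation}\label{C0}
\mathcal C_{\bs,0}[\theta]=\min\Big\{\int A\nabla u\cdot\overline{\nabla u}\;\e^{-2W_0}\D y\ ;\ u\in H^1_{\mathrm{loc}},\ \e^{-W_0}\Big(u-\sum_i\theta_i\mathbf 1_{\Gamma_i}\Big)\in L^2\Big\},
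\end{equation}
and this vanishes only for constant $\theta$. If $p=2$, then $\mathcal C_{\bs,n}=0$ for odd $n$.
\end{lem}

\begin{proof}
By \eqref{U}, the function $u_0=U+\e^{W_0}v_0$ satisfies the constraint, and $\e^{-W_0}\nabla u_0=\omega_0$. Any other competitor replaces $\omega_0$ by $\omega_0+D_0w$ with $w\in L^2$. Since $\omega_0\in\mathcal S$ and $D_0^*A\omega_0=0$, the function $u_0$ is a minimizer. If the minimum is zero, $u_0$ is constant. As $\e^{-W_0}\notin L^2(\Gamma_i)$, this constant equals every $\theta_i$.

If $p=2$, there are two opposite cones and $g$ is even. The map $(y,\ep)\mapsto(-y,-\ep)$ fixes $G$, commutes with $\mathsf Q$ and anticommutes with $\mathsf D$. It therefore fixes $\omega$, and $\langle\mathsf Q\omega,\omega\rangle$ is even in $\ep$.
\end{proof}

\section{Action of the operator}\label{Saction}

For an admissible series we write $w^{[N]}=\sum_{n<N}\ep^nw_n$. We assume that $\vartheta=\ep N^\tau$ is less than a small constant. Then
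\begin{equation}\label{trunc}
\rho_k(w^{[N]})\leq C^{k+1}k!^{1/p}.
\end{equation}
We denote by $O_N$ any quantity bounded by $(C\vartheta)^N\ep^{-C}$, with $C$ independent of $N$ and $\ep$. When $s=\infty$ this is read as $C_N\ep^{N-C}$. Let $\chi_\bs$ be a cut-off function supported in the interior of $B_\bs$ and equal to $1$ for $|x|\leq r/2$.

\begin{lem}\label{Lrem}
Let $w$ be admissible and let $k$ be fixed.
\begin{enumerate}[label=\alph*)]
\item $\rho_k\big((1-\chi_\bs(\ep y))w^{[N]}\big)=O_N$.
\item $(D^\ep)^*w^{[N]}-(\mathsf D^*w)^{[N]}=O_N$ in $L^2(\R^d)$, and $D^\ep w^{[N]}-(\mathsf Dw)^{[N]}=O_N$ in $H^1(|y|<r/\ep)$.
\item $\e^{W_0-W^\ep}g-G^{[N]}=O_N$ in $H^1(|y|<r/\ep)$.
\item $\rho_k\big(Qw^{[N]}-(\mathsf Qw)^{[N]}\big)=O_N$.
\end{enumerate}
\end{lem}

\begin{proof}
a) On the support we have $1\leq(2\ep|y|/r)^N$, and we apply \eqref{trunc}.

b) By \eqref{Tw}, an operator $\mathsf T$ of finite order satisfies
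\begin{equation}\label{prod}
\rho_k\Big(\sum_{j<N}\ep^jT_jw^{[N]}-(\mathsf Tw)^{[N]}\Big)=O_N.
\end{equation}
Moreover
$$\Big|\nabla W^\ep-\sum_{j<N}\ep^j\nabla W_j\Big|\leq C^NN!^{s-1}\ep^N\langle y\rangle^{N+p+\eta}\qquad\text{on }\R^d.$$
For $|\ep y|\leq r$ this is Taylor's formula, which also bounds the derivatives. For $|\ep y|\geq r$ each term satisfies the bound separately. We conclude with \eqref{trunc}.

c) For $0\leq\ep'\leq\ep$ and $|\ep y|\leq r$, we have $|W^{\ep'}-W_0|\leq\delta|y|^p/4$ if $r$ is small. Writing $W^{\ep'}$ as an integral Taylor remainder of order $p$, we also get
$$|\partial_{\ep'}^j\partial_y^\beta W^{\ep'}|\leq C^{j+1}j!^s\langle y\rangle^{p+j}\qquad\text{for }|\beta|\leq1.$$
By Taylor's formula in $\ep$ and Fa\`a di Bruno's formula, the difference in c) and its gradient are bounded by
$$C^NN!^{s-1}\ep^N\sum_{i\leq N}\frac{\langle y\rangle^{N+pi+p}}{i!}\,\e^{-c|y|^p}.$$
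The $L^2$ norm of this function is at most $C^NN!^\tau\ep^N$.

d) Put $X=(x,\xi)$ and $Z=(\partial_\xi,-\partial_x)$, and fix an integer $k'$. We claim that $q^h$ is the sum of its Taylor polynomial of degree $N-1$ at $0$ and of $\sum_{|\gamma|=N}X^\gamma r_\gamma$, where
\begin{equation}\label{rgamma}
|\partial^\beta Z^{\gamma'}r_\gamma|\leq C^NN^{(s-1)N+s|\gamma'|}\quad\text{on }\R^{2d},\qquad\gamma'\leq\gamma,\ |\beta|\leq k'.
\end{equation}
Take cut-off functions $\zeta_N(x)$, supported in $B_\bs$ and equal to $1$ near $0$, with $|\partial^\alpha\zeta_N|\leq(CN)^{|\alpha|}$ for $|\alpha|\leq2N+k'$ \cite[Theorem 1.4.2]{Ho}. The derivatives of order $n\leq2N+k'$ of $\zeta_Nq^h$ are bounded by $C^NN^{sn}$. Its integral Taylor remainder therefore has the required form. Next, Taylor's formula gives $1-\zeta_N=\sum_{|\alpha|=N}x^\alpha c_\alpha(x)$, where $c_\alpha$ and its derivatives up to order $k'$ are bounded by $C^N$. For $\gamma=(\alpha,0)$, the operator $Z^{\gamma'}$ differentiates only in $\xi$. So $c_\alpha q^h$ satisfies \eqref{rgamma} by Definition \ref{class} (i). This proves the claim.

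Composition with a polynomial symbol is exact in the Weyl calculus, and gives
$$\Op_h(X^\gamma r_\gamma)=\sum_{\gamma'\leq\gamma}\binom{\gamma}{\gamma'}\Big(\frac{ih}2\Big)^{|\gamma'|}\Op_h(Z^{\gamma'}r_\gamma)\,\Op_h(X^{\gamma-\gamma'}).$$
Choose $k'$ large in terms of $k$ and $d$. Commuting the letters of a word through $\Op_h(b)$ and applying the Calder\'on--Vaillancourt theorem, we get $\rho_k(\Op_h(b)u)\leq C\|b\|_{\mathcal C^{k'}}\rho_k(u)$. For $\gamma=(\alpha,\beta)$ with $|\gamma|\leq N$, put $\deg\gamma=|\alpha|+(p-1)|\beta|\geq|\gamma|$. Then \eqref{trunc} yields
\begin{equation}\label{mon}
\rho_k\big(\Op_h(X^\gamma)w^{[N]}\big)\leq C^N(\ep N^{1/p})^{\deg\gamma}.
\end{equation}
We have $hN^s=(\ep N^{1/p})^{p-1}\vartheta\leq\ep N^{1/p}\leq1$. The Taylor remainder thus contributes at most
$$C^NN^{(s-1)N}\max_{n\leq N}\,(hN^s)^n(\ep N^{1/p})^{N-n}\leq(C\vartheta)^N.$$

In the Taylor polynomial, expand each coefficient in $h$ to order $N$. By \eqref{mon} and Definition \ref{class} (ii), the term in $h^nX^\gamma$ contributes at most $C^N\vartheta^{\deg\gamma+pn}$. The same bound holds for the remainders, with $n=N$. The terms with $\deg\gamma+pn<N$ add up to $\sum_{j<N}\ep^jQ_j$, and we conclude with \eqref{prod}.
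\end{proof}

We now choose $N$. If $s<\infty$, take $N=\lfloor c_0h^{-1/(p\tau)}\rfloor$ with $c_0$ small. Since $p\tau=1+p(s-1)\leq\varkappa$, the finitely many terms $O_N$ used below are negligible. If $s=\infty$, let $N=N(h)$ tend to infinity so slowly that these terms are $O(h^\infty)$ and the truncated sums are asymptotic to their series. On $B_\bs$ we define
$$F_\bs[\theta](\ep y)=\e^{-W^\ep(y)}U(y)+v^{[N]}(y),\qquad\varpi_\bs[\theta]=\chi_\bs\,d_WF_\bs[\theta].$$
From now on norms are taken in the variable $x$.

\begin{prop}\label{Plocal}
These functions are linear in $\theta$ and have the following properties.
\begin{enumerate}[label=\alph*)]
\item $\|F_\bs[\theta]\|_{L^2(B_\bs)}\leq C\sup_{B_\bs}\e^{-(W-W(\bs))/h}$ and $\|\varpi_\bs[\theta]\|=O(1)$. If $\theta$ is constant, $\varpi_\bs[\theta]=0$.
\item If $\psi$ is smooth, independent of $h$ and equal to $\theta_i$ near each $\overline{V_i}\cap\mathcal A_\bs$, then $F_\bs[\theta]-\psi\,\e^{-(W-W(\bs))/h}$ is negligible in $H^2(\mathcal A_\bs)$.
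\item $d_W^*Q\varpi_\bs[\theta]$ is negligible in $L^2(\R^d)$, and $Q\varpi_\bs[\theta]$ is negligible in $L^2(\R^d\setminus B_\bs)$.
\item We have $\langle Q\varpi_\bs[\theta],\varpi_\bs[\theta]\rangle=h^{2+(d-2)/p}\,\mathcal C_\bs(h)[\theta]$, where the Hermitian form $\mathcal C_\bs(h)$ has entries in $\mathcal G$ and expansion $\sum\ep^n\mathcal C_{\bs,n}$. Moreover $\mathcal C_\bs(h)[\theta]\geq c\,(\mathrm{osc}\,\theta)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The bound on $F_\bs$ holds because $U$ is bounded. In b), the term $v^{[N]}$ is negligible by Lemma \ref{Lrem} a). The term $(U-\psi)\e^{-W/h}$ is exponentially small near $\overline{V_i}\cap\mathcal A_\bs$ by \eqref{U}, and on the rest of $\mathcal A_\bs$ because $W\geq c$ there.

Items a), b) and c) of Lemma \ref{Lrem} give $\varpi_\bs=\ep^{p-1}\omega^{[N]}+O_N$ in the norm $\|\langle x\rangle^\eta\cdot\|_{H^1}$. This completes a). Since $q^h\in S^0(1)$, we have
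\begin{equation}\label{dQ}
\|d_W^*Qw\|\leq C\|\langle x\rangle^\eta w\|_{H^1}.
\end{equation}
By Lemma \ref{Lrem} d), we may thus replace $Q\varpi_\bs$ by $\ep^{p-1}(\mathsf Q\omega)^{[N]}$. Now c) follows from \eqref{omega} and Lemma \ref{Lrem} a), b). We also obtain $\mathcal C_\bs(h)=\sum_{n<N}\ep^n\mathcal C_{\bs,n}+O_N$. By Lemma \ref{LG} a), its entries belong to $\mathcal G_p^{p\tau}\subset\mathcal G$. The lower bound follows from Lemma \ref{LC0}, since the constants lie in the kernel of $\mathcal C_\bs(h)$.
\end{proof}

\begin{lem}\label{Lmass}
For a minimum $\bm$ of order $p$, the function
$$\mathcal Z_\bm(h)=h^{-d/p}\int_{B_\bm}(a^h)^{-2}\e^{-2(W-W(\bm))/h}\D x$$
belongs to $\mathcal G$. Its leading term is $\mathcal Z_{\bm,0}=\lim_{h\to0}a^h(\bm)^{-2}\int\e^{-2W_\bm}>0$. If $p=2$, only integer powers of $h$ occur.
\end{lem}

\begin{proof}
Rescale at $\bm$ and take $g=\e^{-W_\bm}$. The proofs of Lemmas \ref{Lg} and \ref{Lrem} apply to this function, with the scalar symbol $(a^h)^{-2}$ in place of $q^h$. They show that $\mathcal Z_\bm(h)$ equals the truncation of $\langle\mathsf QG,G\rangle$ up to $O_N$. The parity argument is that of Lemma \ref{LC0}.
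\end{proof}

\section{Interaction between the quasimodes}\label{Sinter}

We introduce two Hermitian forms on the functions $\theta:\mathcal U^{(0)}\to\C$:
\begin{align*}
E_h(\theta)&=\sum_{\bs\in\mathcal V}h^{2+(d-2)/p_\bs}\,\e^{-2W(\bs)/h}\,\mathcal C_\bs(h)[\theta^\bs],\\
M_h(\theta)&=\sum_{\bm\in\mathcal U^{(0)}}h^{d/p_\bm}\,\e^{-2W(\bm)/h}\,\mathcal Z_\bm(h)\,|\theta(\bm)|^2.
\end{align*}

Let $\mathcal V_j$ be the set of saddle points of level $\sigma_j$. Let $K_j$ be the set $\{W\leq\sigma_j\}$ with the open balls $B(\bs,r/2)$, $\bs\in\mathcal V_j$, removed. By (T1), the disjoint sets $K_j\cap\overline{\Omega_j}$ and $K_j\setminus\overline{\Omega_j}$ are both compact. Choose $\psi_j\in\mathcal C_c^\infty(\mathcal O)$ equal to $1$ near the first and to $0$ near the second. Our quasimodes $f_j\in\mathcal C_c^\infty(\mathcal O)$ are defined by
$$a^hf_j=\Big(1-\sum_{\bs\in\mathcal V_j}\chi_\bs\Big)\psi_j\,\e^{-W/h}+\e^{-\sigma_j/h}\sum_{\bs\in\mathcal V_j}\chi_\bs F_\bs[e_j^\bs].$$
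The letter $\mathcal N$ will stand for negligible quantities.

\begin{prop}\label{Pinter}
For $1\leq i,j\leq n_0$, we have $\|P_hf_j\|=\mathcal N\e^{-\sigma_j/h}$ and
\begin{align*}
\langle P_hf_i,f_j\rangle&=E_h(e_i,e_j)+\mathcal N\e^{-(\sigma_i+\sigma_j)/h},\\
\langle f_i,f_j\rangle&=M_h(e_i,e_j)+\mathcal N\e^{-(W(\bm_i)+W(\bm_j))/h}.
\end{align*}
\end{prop}

\begin{proof}
With sums over $\mathcal V_j$, we compute
\begin{align*}
\e^{\sigma_j/h}d_W(a^hf_j)-\sum\varpi_\bs[e_j^\bs]={}&h\Big(1-\sum\chi_\bs\Big)\nabla\psi_j\,\e^{-(W-\sigma_j)/h}\\
&+h\sum\nabla\chi_\bs\,\big(F_\bs[e_j^\bs]-\psi_j\e^{-(W-\sigma_j)/h}\big).
\end{align*}
We have $W\geq\sigma_j+c$ on the support of the first term. The entry of $e_j^\bs$ at a valley $V$ is $1$ if $V\subset\Omega_j$ and $0$ otherwise, so Proposition \ref{Plocal} b) applies to the second term. The right-hand side is thus negligible in $H^1$ and supported in $\mathcal O$. The bound on $P_hf_j$ follows from \eqref{dQ} and Proposition \ref{Plocal} c).

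By the same item, distinct saddle points have negligible interactions. Up to the stated error, $\langle P_hf_i,f_j\rangle$ is therefore the part of $E_h(e_i,e_j)$ which comes from $\mathcal V_i\cap\mathcal V_j$. By Lemma \ref{Lbasis}, any other saddle point contributing to $E_h(e_i,e_j)$ has $W(\bs)\geq\max(\sigma_i,\sigma_j)$, and hence $2W(\bs)>\sigma_i+\sigma_j$. Its contribution goes into the error.

Finally, $W\geq W(\bm_j)+c$ on the support of $f_j$ outside the balls $B_\bm$ with $\bm\in\Omega_j$, and $\psi_j=1$ on these balls. With Proposition \ref{Plocal} a), this gives
$$a^hf_j=\sum_\bm e_j(\bm)\mathbf 1_{B_\bm}\e^{-W/h}+O_{L^2}\big(\e^{-(W(\bm_j)+c)/h}\big),$$
and the last formula follows.
\end{proof}

We can now state the precise form of Theorem \ref{Tmain}.

\begin{thm}\label{Tprecise}
Assume Hypotheses \ref{HW} and \ref{HP}. Let $0=\nu_1\leq\dots\leq\nu_{n_0}$ be the eigenvalues of $E_h$ with respect to $M_h$. Then $\lambda_1=O(\e^{-2S_1/h})$ and
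$$\lambda_k=(1+\mathcal N)\,\nu_k\qquad\text{for }2\leq k\leq n_0.$$
Up to a permutation independent of $h$, these eigenvalues have the form given in Theorem \ref{Tmain}. The numbers $\gamma_j$ and $b_{j,0}$ are unchanged if $\mathcal C_\bs(h)$ and $\mathcal Z_\bm(h)$ are replaced by \eqref{C0} and $\mathcal Z_{\bm,0}$.
\end{thm}

For example, let $p_\bs=2$ and $A=\varrho\,\mathrm{Id}$, and let $-\mu_\bs$ be the negative eigenvalue of the Hessian. The minimizer in \eqref{C0} is then an error function of the unstable coordinate, and
$$\mathcal C_{\bs,0}[\theta]=\varrho\,\mu_\bs\,\pi^{d/2-1}\,|\det\mathrm{Hess}\,W(\bs)|^{-1/2}\,|\theta_1-\theta_2|^2,$$
in agreement with \cite{BHM,No}.

\begin{proof}
Put $\varsigma=h\e^{-2S_1/h}$, $P'=P_h+\varsigma$ and $E'=E_h+\varsigma M_h$. By Lemma \ref{Lbasis}, Proposition \ref{Plocal} d) and Lemma \ref{Lmass}, every $\theta=\sum t_je_j$ satisfies
\begin{equation}\label{lower}
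E'(\theta)\geq h^C\sum_j\e^{-2\sigma_j/h}|t_j|^2,\qquad M_h(\theta)\geq h^C\sum_j\e^{-2W(\bm_j)/h}|t_j|^2.
\end{equation}

\emph{Reduction to the matrices.} For $f=\sum t_jf_j$, Proposition \ref{Pinter} and \eqref{lower} give, uniformly in $(t_j)$,
$$\|f\|^2=(1+\mathcal N)M_h(\theta),\qquad\langle P'f,f\rangle=(1+\mathcal N)E'(\theta),\qquad\|P'f\|^2\leq\mathcal N\langle P'f,f\rangle.$$
The min-max principle yields $\lambda_k+\varsigma\leq(1+\mathcal N)(\nu_k+\varsigma)$ for $k\leq n_0$.

The spectral projector $\Pi$ of $P'$ on $[0,h^K[$ has rank at most $n_0$, and
$$\langle P'(1-\Pi)f,f\rangle\leq h^{-K}\|P'f\|^2\leq\mathcal N\langle P'f,f\rangle.$$
Hence $\langle P'\Pi f,\Pi f\rangle\geq(1-\mathcal N)\langle P'f,f\rangle$, while $\|\Pi f\|\leq\|f\|$. So $\Pi$ maps the span of the $f_j$ bijectively onto its range, and min-max in this range gives the reverse inequality. Thus
\begin{equation}\label{shift}
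\lambda_k+\varsigma=(1+\mathcal N)(\nu_k+\varsigma),\qquad1\leq k\leq n_0.
\end{equation}

\emph{Separation of the exponential scales.} Let $\mathcal K=\bigcup_nh^{-n/m}\mathcal G$. By Lemma \ref{LG} this is a ring which contains the negligible functions, and its elements that are bounded below by a power of $h$ are invertible. Put $u_j=\e^{-W(\bm_j)/h}t_j$ and $\Xi=\mathrm{diag}(\e^{-S_j/h})$, and write
$$E'(\theta)=\langle\widehat E\,\Xi u,\Xi u\rangle,\qquad M_h(\theta)=\langle\widehat Mu,u\rangle.$$
All the exponentials in the entries of $\widehat E$ and $\widehat M$ have non positive exponents, by Lemma \ref{Lbasis} and because $\min_{\Omega_j}W=W(\bm_j)$ and $S_j\leq S_1$. So these entries lie in $\mathcal K$. By \eqref{lower}, both matrices are bounded below by $h^C$.

Group the indices into blocks according to the value of $S_j$. Block Gaussian elimination over $\mathcal K$, carried out in opposite orders for the two matrices, gives
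$$\widehat M=R_1^*M^\flat R_1,\qquad\widehat E=R_2^*E^\flat R_2.$$
Here $M^\flat$ and $E^\flat$ are block diagonal, and their blocks are Schur complements, bounded below by $h^C$. Moreover $(R_1-\mathrm{Id})_{ij}=0$ unless $S_i>S_j$, and $(R_2-\mathrm{Id})_{ij}=0$ unless $S_i<S_j$. Therefore $\Xi R_1\Xi^{-1}$ and $\Xi^{-1}R_2\Xi$ are both $\mathrm{Id}+O(\e^{-c/h})$. With $u'=\Xi^{-1}R_2\Xi R_1u$, we obtain
\begin{align*}
\langle M^\flat u',u'\rangle&=(1+O(\e^{-c/h}))\,M_h(\theta),\\
\langle E^\flat\Xi u',\Xi u'\rangle=\langle\widehat E\,\Xi R_1u,\Xi R_1u\rangle&=(1+O(\e^{-c/h}))\,E'(\theta).
\end{align*}
Up to factors $1+O(\e^{-c/h})$, the $\nu_k+\varsigma$ are thus the eigenvalues of the blocks $\e^{-2S/h}E^\flat_S$ with respect to $M_S^\flat$.

\emph{Expansion in each block.} The expansions met so far involve only integer powers of $h^{2/m}$. The square roots in the Cholesky factorization $M_S^\flat=R^*R$ can therefore be taken in $\mathcal K$. By Lemma \ref{LG} c), the eigenvalues of $(R^*)^{-1}E^\flat_SR^{-1}$ belong to $\mathcal K$. They are bounded below by a power of $h$, so they have the form $h^\gamma b(h)$ with $b\in\mathcal G$ and $b_0>0$.

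The block of $S_1$ has size one and gives the smallest eigenvalue, $\nu_1+\varsigma=\varsigma$. All the others are exponentially larger, so the shift can be removed from \eqref{shift} for $k\geq2$. The permutation can be chosen independent of $h$ by the last remark in the proof of Lemma \ref{LG}.

If $\bar p=2$, then $h^{-1-d/2}\widehat E$ and $h^{-d/2}\widehat M$ have entries in $\mathcal G_1^\varkappa$, and Lemma \ref{Lbasis} bounds them below by a positive constant. The whole argument then takes place in $\mathcal G_1^\varkappa$ and gives $\gamma_j=1$. Finally, replacing $\mathcal C_\bs(h)$ and $\mathcal Z_\bm(h)$ by their leading terms multiplies $E_h$ and $M_h$ by $1+o(1)$, which proves the last assertion.
\end{proof}

\section{The case of the random walk}\label{Swalk}

\begin{proof}[Proof of Proposition \ref{Pwalk}]
Following the gradient flow, one sees that $W\geq c|x|-C$. So the invariant measure is finite and $\lambda_1=0$.

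\emph{Factorization.} A factorization was first obtained in \cite{BHM}; we need an explicit one. We have $P_h=a^h((a^h)^{-2}-\mathbb G)a^h$. For a compactly supported $w=u\e^{-W/h}$,
$$\mathcal E(w):=\big\langle((a^h)^{-2}-\mathbb G)w,w\big\rangle=\frac12\,\mathbb E_z\int|u(x+hz)-u(x)|^2\e^{-(W(x)+W(x+hz))/h}\D x.$$
For smooth $w$, insert $u(x+hz)-u(x)=\int_0^1z\cdot(\e^{W/h}d_Ww)(x+thz)\D t$ and expand the square. This gives $\mathcal E(w)=\langle\Op_h(q^h)d_Ww,d_Ww\rangle$, with
\begin{equation}\label{q}
q^h(x,\xi)=\frac12\,\mathbb E_z\int_0^1\!\!\int_0^1zz^{\mathsf t}\,\e^{i(t-t')z\cdot\xi+\Phi}\,\D t\,\D t',
\end{equation}
$$h\Phi=W\big(x+\tfrac{t-t'}2hz\big)+W\big(x-\tfrac{t-t'}2hz\big)-W\big(x-\tfrac{t+t'}2hz\big)-W\big(x+(1-\tfrac{t+t'}2)hz\big).$$
The function $\Phi$ is smooth in $(x,h)$ up to $h=0$, where it equals $(t+t'-1)z\cdot\nabla W$. It is Gevrey of order $s$ in $(x,h)$ near $(\mathcal U^{(0)}\cup\mathcal V)\times\{0\}$, uniformly in $t,t',z$. The same regularity holds for $\e^\Phi$ and for $(a^h)^{-2}$.

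Let $\chi\in\mathcal C_c^\infty(\R^d,[0,1])$ equal $1$ near $\overline{\mathcal O}$. By Taylor's formula in $h$, the symbols $\chi q^h$ and $\chi(a^h)^{-2}+1-\chi$ are of class $s$. The jumps have length at most $h$, so these cut-offs do not change the operator on $\mathcal C_c^\infty(\mathcal O)$. Since $\frac12\mathbb E_zzz^{\mathsf t}=(2d+4)^{-1}\mathrm{Id}$, items a) and b) of Hypothesis \ref{HP} hold.

\emph{Estimate near a critical point.} Let $\bc$ be a critical point of order $p$, and rescale as in Section \ref{Sformal}. The identity
$$\|D_0v\|^2=\|\nabla v\|^2+\int(|\nabla W_0|^2-\Delta W_0)|v|^2$$
and compactness give $\rho_{p-1}(v)\leq C\|D_0v\|$, provided that $v\perp\e^{-W_0}$ when $\bc$ is a minimum. We also have $|\nabla W^\ep-\nabla W_0|\leq Cr|y|^{p-1}$ for $|\ep y|\leq2r$. For small $r$ and $\tilde w\in\mathcal C_c^\infty(B(\bc,2r))$, it follows that
\begin{equation}\label{localgap}
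\|d_W\tilde w\|^2\geq ch^{2-2/p}\|\tilde w\|^2,
\end{equation}
under one linear condition when $\bc$ is a minimum.

Let now $w=u\e^{-W/h}\in L^2$ be supported in $B_\bc$. Take $\varphi\in\mathcal C_c^\infty(B(0,1))$ with integral $1$, and put $\tilde u(x)=\int\varphi(z)u(x+hz)\D z$ and $\tilde w=\tilde u\e^{-W/h}$. Both $\tilde u-u$ and $h\nabla\tilde u$ are integrals of $u(x+hz)-u(x)$ against bounded functions of $z$. Since $W$ is locally Lipschitz,
$$\|\tilde w-w\|^2+\|d_W\tilde w\|^2\leq C\mathcal E(w).$$
Hence $\mathcal E(w)\geq ch^{2-2/p}\|w\|^2$, again under one linear condition when $\bc$ is a minimum.

\emph{Globalization.} By \eqref{infty} and Gronwall's lemma,
$$(a^h)^{-2}\geq\e^{-Ch(1+|\nabla W|)}\,\mathbb E_z\cosh(z\cdot\nabla W).$$
The logarithm of the last mean is at least $c\min(|\nabla W|,|\nabla W|^2)$. So $(a^h)^2\leq1-c$ outside the balls $B(\bc,r/2)$. As $\|\mathbb G\|\leq1$, we get $P_h\geq c$ on functions supported there.

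Take a smooth partition $\sum\chi_i^2=1$ adapted to this region and to the balls $B_\bc$. The kernel of $\sum\chi_iP_h\chi_i-P_h$ is that of $a^h\mathbb Ga^h$ multiplied by $\frac12\sum(\chi_i(x)-\chi_i(x'))^2$. Since $a^h\mathbb Ga^h$ is a contraction with non negative kernel supported in $|x-x'|\leq h$, this operator has norm $O(h^2)$. Let $p'$ be the largest order of a critical point. Then $P_h\geq ch^{2-2/p'}-Ch^2\geq h^2$ on a subspace of codimension at most $n_0$, which proves c).

For the Witten Laplacian, take $q^h=\mathrm{Id}$ and $a^h=1$. Item c) follows from \eqref{localgap}, the IMS formula, and the bound $|\nabla W|^2-h\Delta W\geq c$ outside the balls.
\end{proof}

\section{Optimality of the remainder}

Given $\tau>0$, we call a formal series $b=\sum b_nz^n$ \emph{small} if $(|b_n|/n!^\tau)^{1/n}\to0$. If the $b_n$ are polynomials in some parameters, we call $b$ \emph{uniformly small} when the same holds for the largest modulus of a coefficient of $b_n$.

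\begin{lem}\label{Lsmall}
Products of small, or of uniformly small, series have the same property. A small series with $b_0\neq0$ has a small inverse. If the $b_n$ are polynomials of degree $O(n)$ on $\R^k$ and $b$ is small on a set of positive measure, then $b$ is uniformly small.
\end{lem}

\begin{proof}
A series is small if and only if all the norms $\|b\|_R=\sum|b_n|R^n/n!^\tau$ are finite. These norms are submultiplicative. If $b_0=0$, then $\|b^j\|_R\leq\|b\|_R^j/j!^\tau$, because a multinomial coefficient with $j$ positive entries is at least $j!$. This gives the first two claims.

For the last one, Egorov's theorem makes the convergence uniform on a bounded set of positive measure. By the Remez inequality \cite{BrG}, the supremum of a polynomial of degree $n$ on a cube containing this set is at most $C^n$ times its supremum on the set. Its coefficients are bounded by $C^n$ times its supremum on the cube.
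\end{proof}

With two minima and $W(\bm_1)<W(\bm_2)$, Theorem \ref{Tprecise} reads
\begin{equation}\label{two}
\lambda_2=(1+\mathcal N)\,E_h(e_2)/M_h(e_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Topt} (i)]
Let $\bm_2=0$ and $p=\bar p$, which is even. We use smallness with exponent $\varkappa/m$ for series in $h^{1/m}$. For series in $\ep=h^{1/p}$ this amounts to the exponent $\tau=\varkappa/p$.

Take $Y$ supported in $B_{\bm_2}$, Gevrey of order $s$ near $0$, with Taylor series $\sum_{j\geq1}c_jx_1^{p+j}$. For small $|t|$, the potential $W+tY$ has the same critical points, orders and labeling as $W$. The expansion of $E_h(e_2)$ does not depend on $t$. Let $\mathcal Z(t)$ be the series of $\mathcal Z_{\bm_2}$. It is the expansion of
$$\int\mathbb E_z\big(\e^{W_t^\ep(y)-W_t^\ep(y+\ep^{p-1}z)}\big)\,\e^{-2W_t^\ep(y)}\D y,\qquad W_t^\ep\sim W^\ep+t\sum_jc_j\ep^jy_1^{p+j}.$$
Write $\mathcal Z(t)/\mathcal Z(0)=\sum\ep^nr_n(t)$ and $I_k=\int y_1^k\e^{-2W_0}/\int\e^{-2W_0}$. In the first factor of the integrand, $tc_j$ comes with at least $\ep^{j+1}$. So $r_n$ is a polynomial of degree at most $n$, and:
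\begin{itemize}
\item its coefficient of $t^n$ is $(-2c_1)^nI_{(p+1)n}/n!$;
\item its coefficient of $t$ is $-2c_nI_{p+n}$ plus a function of $c_1,\dots,c_{n-1}$.
\end{itemize}
For even $k$ we have $I_k\geq c^{k+1}k!^{1/p}$.

If $s=1$, take $c_1=1$ and $c_j=0$ for $j\geq2$. The first coefficient then has modulus at least $c^nn!^{1/p}$ for even $n$. If $s>1$, take $c_n=\pm n!^{s-1}$, choosing the signs inductively so that the second coefficient has modulus at least $2n!^{s-1}|I_{p+n}|$. A function $Y$ with this Taylor series exists by the Borel theorem in Gevrey classes \cite{Ca}. In both cases, $\mathcal Z(t)/\mathcal Z(0)$ is not uniformly small.

Suppose that the series $b_2(t)$ is small on a set of positive measure. By \eqref{two}, $1/b_2(t)$ is the product of $\mathcal Z(t)$ and a series independent of $t$. Lemma \ref{Lsmall} shows that it is uniformly small. In particular $1/b_2(0)$ is small, and hence so is $b_2(0)$. Then $\mathcal Z(t)/\mathcal Z(0)=b_2(0)/b_2(t)$ is uniformly small, a contradiction.
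\end{proof}

\begin{proof}[Proof of Theorem \ref{Topt} (ii)]
For $0<u<1$ and $|t|<1$, let
$$W=-\frac{x_1^2}2+x_2^4+u\,(x_1^3+x_1^4+x_1^2x_2^2),\qquad A_t=\begin{pmatrix}1&t\\t&1\end{pmatrix},\qquad J=(uA_t)^{1/2}.$$
We show that $W\circ J$ has the required properties for almost all $(u,t)$. After a linear change of variables, we may work with the potential $W$ and the jumps $hJz$.

The polynomial $W$ is confining and satisfies \eqref{infty}. Its critical points lie on $\{x_2=0\}$. They are two non degenerate minima with distinct values, and the origin. Since $W$ increases with $|x_2|$, the origin has two valleys, contained in $\{\pm x_1>0\}$, and their closures cover $B_0\cap\{W\leq0\}$. So the rest of Section \ref{Slabel} applies.

Section \ref{Swalk} also applies, with $Jz$ in place of $z$. Near the origin, \eqref{localgap} holds with $p=2$, because
$$\|(h\partial_1+\partial_1W)w\|^2\geq-h\int\partial_1^2W\,|w|^2\geq\frac h2\|w\|^2.$$
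It remains to construct the local quasimode at the origin, with errors $O(h^\infty)$.

\emph{Existence of the expansion.} Put $\ep=h^{1/4}$ and $x=(\ep^2y_1,\ep y_2)$. Then $W^\ep=W/h$ is a polynomial in $(\ep,y,u)$ with leading term $W_0=-y_1^2/2+y_2^4$, and
$$d_W=\ep^2\mathsf D,\qquad\mathsf D=\big(\partial_1+\partial_1W^\ep,\ \ep(\partial_2+\partial_2W^\ep)\big).$$
Let $\mathsf Q$ be the formal expansion of $8Q/u$. The odd moments of $Jz$ vanish, and its moments of order $2k$ are homogeneous polynomials of degree $k$ in the entries of $uA_t$. By \eqref{q}, we thus have $\mathsf Q=A_t+\sum_{j\geq1}\ep^jQ_j$, where $Q_j$ is polynomial in $(u,t)$, of degree $O(j)$, and vanishes at $u=0$.

Put $X_1=\partial_1-y_1$, $X_2=\partial_2+4y_2^3$ and $g=\e^{-y_1^2/2-y_2^4}$. The leading term of $\mathsf L=\mathsf D^*\mathsf Q\mathsf D$ is $X_1^*X_1$, which does not depend on the parameters. It is a bijection of $\C[y]g$, since
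$$X_1^*X_1(fg)=(-\partial_1^2f+2y_1\partial_1f+2f)g.$$
By linearity it suffices to treat the valley values $0$ and $\sqrt\pi$. We take $U=\int_{-\infty}^{y_1}\e^{-z^2}\D z$, and let $G$ be the Taylor series of $\mathsf D(\e^{-W^\ep}U)=(\e^{W_0-W^\ep}g,0)$. Then \eqref{omega} defines $v$ and $\omega$, with coefficients in $\C[y]g$. The coefficients of $\mathcal C=\langle\mathsf Q\omega,\omega\rangle=\sum\ep^n\mathcal C_n$ are polynomials in $(u,t)$ of degree $O(n)$, and $\mathcal C_0=\|g\|^2$.

On $B_0$ we have $|W^\ep-W_0|\leq Cry_1^2$. On each half-plane $\pm y_1>0$, the function $U$ differs from its limit by $O(\e^{-y_1^2})$; this replaces \eqref{U}. The Taylor estimates of Section \ref{Saction} therefore hold for each fixed $N$. They give Proposition \ref{Plocal} with errors $O(h^\infty)$, and with energy $\frac u8h^{7/4}\mathcal C$ in item d). Section \ref{Sinter} uses nothing else about the saddle point. So \eqref{two} holds and
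$$\lambda_2\sim\frac u8\,h^{3/4}\,\e^{-2S_2/h}\,\mathcal C/\mathcal Z_{\bm_2}.$$

\emph{Growth of the coefficients.} We use smallness with $\tau=3/4$ for series in $\ep$. By Lemma \ref{Lmass} with $s=1$, the series of $\mathcal Z_{\bm_2}$ is small. By Lemma \ref{Lsmall}, it is thus enough to show that $\mathcal C$ is not uniformly small.

Set $u=0$ in the polynomials $\mathcal C_n$. Then $\mathsf D=(X_1,\ep X_2)$, $\mathsf Q=A_t$ and $G=(g,0)$. Since $X_1^*g=0$, we have $\mathsf D^*\mathsf QG=t\ep\psi$ with $\psi=X_2^*g=8y_2^3g$. Hence
$$\mathcal C=\|g\|^2-t^2\ep^2\langle\mathsf L^{-1}\psi,\psi\rangle.$$
For $t=0$, the operator $\mathsf L$ acts on $\C[y_2]g$ as $2+\ep^2H$, with $H=X_2^*X_2$. The coefficient of $u^0t^2$ in $\mathcal C_{4n+2}$ is therefore $-2^{-2n-1}\|H^n\psi\|^2$.

Now $H(fg)=(-f''+8y_2^3f')g$ for $f=f(y_2)$. So $H^n\psi=f_ng$, where $f_n$ has degree $2n+3$ and leading coefficient at least $n!$. By the extremal property of Legendre polynomials, a monic polynomial of degree $k$ has norm at least $(R/2)^k$ in $L^2(-R,R)$ for $R\geq1$. Taking $R=n^{1/4}$, we obtain
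$$\|H^n\psi\|^2\geq c^{n+1}\,n!^2\,n^{n}\geq c_1^{n+1}(4n+2)!^{3/4}.$$
Thus $\mathcal C$ is not uniformly small.
\end{proof}

\end{document}
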